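# The Dwork quartic without Gauss sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Goodson's formula for the number of points on the surface $x_1^4+x_2^4+x_3^4+x_4^4=4\lambda x_1x_2x_3x_4$ over a finite field. The proof uses only orthogonality of multiplicative characters and completion of squares.

## 1. Introduction

Let $q$ be an odd prime power, let $\lambda\in\mathbb F_q^\times$, and let $X_\lambda\subset\mathbb P^3$ be the surface
$$x_1^4+x_2^4+x_3^4+x_4^4=4\lambda x_1x_2x_3x_4 .$$
Write $\epsilon$ and $\phi$ for the trivial and quadratic characters of $\mathbb F_q^\times$. Every character, including $\epsilon$, takes the value $0$ at $0$. Greene's binomial coefficients and hypergeometric functions [Gr] are
$$\binom AB=\frac{B(-1)}q\sum_{x\in\mathbb F_q}A(x)\overline B(1-x),$$
$${}_{n+1}F_n(A_0,\dots,A_n;B_1,\dots,B_n\mid z)=\frac q{q-1}\sum_\chi\binom{A_0\chi}{\chi}\binom{A_1\chi}{B_1\chi}\cdots\binom{A_n\chi}{B_n\chi}\chi(z).$$

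**Theorem 1** (Goodson [Go, Theorem 1.1]). *Let $q\equiv1\pmod4$ and let $\eta$ be a character of order $4$. For every $\lambda\in\mathbb F_q^\times$,*
$$\begin{aligned}\#X_\lambda(\mathbb F_q)={}&\frac{q^3-1}{q-1}+12q\,\eta(-1)\phi(1-\lambda^4)\\&+q^2\,{}_3F_2(\eta,\phi,\bar\eta;\epsilon,\epsilon\mid\lambda^{-4})+3q^2\binom{\bar\eta}{\eta}\,{}_2F_1(\bar\eta,\eta;\phi\mid\lambda^{-4}).\end{aligned}$$
*If $\lambda^4=1$, then*
$$\#X_\lambda(\mathbb F_q)=\frac{q^3-1}{q-1}+3q\,\eta(-1)+q^2\,{}_3F_2(\eta,\phi,\bar\eta;\epsilon,\epsilon\mid1).$$

In Goodson's notation, $\eta=T^{(q-1)/4}$.

### Previous proofs

Goodson starts from Koblitz's Gauss sum formula [Ko], which builds on Weil's count for the Fermat surface. She sorts its 64 exponent vectors into 16 classes of three types. Each type is then evaluated with the Hasse–Davenport product formula of order 4, with corrections for the terms in which a character becomes trivial.

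McCarthy [Mc] and Nakagawa [Na] organize this calculation uniformly for Dwork hypersurfaces of every degree. McCarthy works over prime fields and uses Koblitz's formula, the Gross–Koblitz formula and the multiplication formula for the $p$-adic gamma function. Nakagawa's treatment is the most streamlined I know. It uses the formulas of Koblitz and Weil, the Hasse–Davenport formula, and a reduction formula of Otsubo whose remainder terms cancel the contribution of the coordinate hyperplanes.

Doran, Kelly, Salerno, Sperber, Voight and Whitcher [DK+] treat the quartic for all odd $q$, again by Gauss sums. With identities of Cohen, they express the algebraic part of the zeta function through quadratic characters. Duan [Du] obtains these characters geometrically, from the lines on del Pezzo quotients. His theorem concerns the Néron–Severi group and does not give the ${}_3F_2$ term.

### What is new

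The contribution of this note is the proof. It uses no additive characters or Gauss sums, no earlier point count, no multiplication formula and no hypergeometric transformation law. No outside result is invoked beyond orthogonality of characters. The singular surfaces, those with $\lambda^4=1$, are covered by the same argument as the others. Unlike the methods of [Mc] and [Na], the method is specific to degree 4.

We first prove the following formula, which needs no congruence condition on $q$. Put
$$R=\phi(1-\lambda^2)+\phi(-1-\lambda^2),\qquad K=\sum_{x,w\in\mathbb F_q}\phi\big(x(x-1)(w^2-x)(\lambda^2-w)\big).$$

**Theorem 2.** *For every odd $q$ and every $\lambda\in\mathbb F_q^\times$,*
$$\#X_\lambda(\mathbb F_q)=q^2+q+1+6q\big(\phi(2)+\phi(-2)\big)\phi(1-\lambda^4)+K+3qR .$$

The explicit quadratic characters here are those found in [DK+] and [Du]. We prove Theorem 2 in Section 3. In Section 4 we show that $K$ and $3qR$ are exactly Goodson's two hypergeometric terms.

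## 2. Three identities

Sums run over $\mathbb F_q$ unless otherwise indicated. The symbol $[\mathcal P]$ is $1$ if the statement $\mathcal P$ holds and $0$ otherwise. We repeatedly use that $x$ has $1+\phi(x)$ square roots. The following identities are classical; see [Wi] for formulas of this kind.

For $\alpha\neq0$,
$$\sum_x\phi(\alpha x^2+\beta x+\gamma)=\phi(\alpha)\big(q\,[\beta^2=4\alpha\gamma]-1\big).\tag{1}$$
Completing the square reduces this to the polynomial $x^2-d$. In that case $q+\sum_x\phi(x^2-d)$ counts the solutions of $(x-y)(x+y)=d$, and there are $q-1+q[d=0]$ of them.

For all $s$ and $m$,
$$\#\{(x,y):x^2+y^2=s,\ xy=m\}=\big(1+\phi(s+2m)\big)\big(1+\phi(s-2m)\big),\tag{2}$$
because the two equations are equivalent to $(x\pm y)^2=s\pm2m$.

Now let $m\ne0$. Then $x$ determines $y$, so the left side of (2) is the sum of $1+\phi(a)$ over the pairs $(a,c)$ with $a+c=s$ and $ac=m^2$. There are $1+\phi(s^2-4m^2)$ such pairs. Subtracting this number from both sides gives
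$$\sum_{a+c=s,\ ac=m^2}\phi(a)=\phi(s+2m)+\phi(s-2m)\qquad(m\neq0).\tag{3}$$

## 3. Proof of Theorem 2

Let $N=1+(q-1)\#X_\lambda(\mathbb F_q)$ be the number of solutions of the quartic equation in $\mathbb F_q^4$. On functions $\mathbb F_q^2\to\mathbb Z$, define a symmetric bilinear form by
$$\langle G,H\rangle=\sum_{\substack{a,b,s,t\\ s+t=2\lambda ab}}G(a,s)\,H(b,t).$$
Put
$$f(a,s)=\phi(s+a^2)+\phi(s-a^2),\qquad h(a,s)=\phi(s^2-a^4).$$
Both functions sum to zero over $\mathbb F_q^2$. This is clear for $f$, and (1) gives $\sum h=\sum_a(q[a=0]-1)=0$. Since $\langle G,1\rangle=q\sum G$, we have $\langle f,1\rangle=\langle h,1\rangle=0$ and $\langle1,1\rangle=q^3$.

### Step 1. Reduction to three pairings

Let
$$Y=\Big\{(y_1,y_2,y_3,y_4,P)\in\mathbb F_q^5:\ P^2=y_1y_2y_3y_4,\ \ \sum_i y_i^2=4\lambda P\Big\}.$$
Give a point of $Y$ the weight $\omega=1$ if $P=0$, and $\omega=\frac12$ otherwise. Among the tuples with $x_i^2=y_i$ for all $i$, the proportion satisfying $x_1x_2x_3x_4=P$ is $\omega$. Hence
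$$N=\sum_Y\omega\prod_{i=1}^4\big(1+\phi(y_i)\big).$$

Expand the product. The weighted set $Y$ is invariant under $(y,P)\mapsto(cy,c^2P)$ for $c\neq0$. Taking $c$ to be a nonsquare shows that each term of odd degree sums to zero. The weighted set is also invariant under permutations of the $y_i$, so the six terms of degree two have equal sums. Thus
$$N=E+6D,\qquad E=\sum_Y\omega\big(1+\phi(y_1y_2y_3y_4)\big),\quad D=\sum_Y\omega\,\phi(y_1y_2).$$

To find $E$ and $D$, fix $c\ne0$. We compute in two ways the number $N_c$ of solutions $(y,a,b)\in\mathbb F_q^6$ of
$$y_1y_2=ca^2,\qquad y_3y_4=cb^2,\qquad \sum_i y_i^2=4\lambda cab .$$
Setting $P=cab$ maps these solutions to $Y$. Counting the square roots $a,b$ as above gives
$$N_c=\sum_Y\omega\big(1+\phi(cy_1y_2)\big)\big(1+\phi(cy_3y_4)\big)=E+2\phi(c)D.$$

Alternatively, write $y_1^2+y_2^2=2cs$ and $y_3^2+y_4^2=2ct$, so that the third equation becomes $s+t=2\lambda ab$. By (2), each $(a,s)$ admits $1+\phi(2c)f(a,s)+h(a,s)$ pairs $(y_1,y_2)$, and likewise for $(b,t)$. Therefore
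$$\begin{aligned}N_c&=\big\langle1+\phi(2c)f+h,\ 1+\phi(2c)f+h\big\rangle\\&=q^3+\langle f,f\rangle+\langle h,h\rangle+2\phi(2c)\langle h,f\rangle .\end{aligned}$$
Comparing the two expressions for a square and a nonsquare $c$ determines $E$ and $D$. We obtain
$$N=q^3+\langle f,f\rangle+\langle h,h\rangle+6\phi(2)\langle h,f\rangle.\tag{4}$$

### Step 2. The pairings with $f$

By (1),
$$\sum_b f(b,2\lambda ab-s)=\big(q[s=-\lambda^2a^2]-1\big)+\phi(-1)\big(q[s=\lambda^2a^2]-1\big).$$
Let $G$ be $f$ or $h$. Multiply by $G(a,s)$ and sum over $a$ and $s$. Since $\sum G=0$ and $G(a,ua^2)=[a\ne0]\,G(1,u)$, we get
$$\langle G,f\rangle=q(q-1)\big(G(1,-\lambda^2)+\phi(-1)G(1,\lambda^2)\big).$$
That is,
$$\langle f,f\rangle=2q(q-1)R,\qquad\langle h,f\rangle=q(q-1)\big(1+\phi(-1)\big)\phi(1-\lambda^4).\tag{5}$$

### Step 3. The pairing $\langle h,h\rangle$

Let $e(a,s)=[a=0]$. Then $\langle h,e\rangle=\sum h=0$ and $\langle e,e\rangle=q$. Moreover,
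$$(h-e)(a,s)=\sum_u\phi(u^2-1)\,[s=ua^2].$$
This is clear for $a\ne0$. For $a=0$ both sides equal $-[s=0]$, since $\sum_u\phi(u^2-1)=-1$. Consequently
$$\langle h,h\rangle+q=\langle h-e,h-e\rangle=\sum_{u,v}\phi(u^2-1)\phi(v^2-1)\,\#\{(a,b):ua^2-2\lambda ab+vb^2=0\}.$$
The binary quadratic form on the right is nonzero because $\lambda\ne0$. It has $1+\phi(\lambda^2-uv)$ zeros in $\mathbb P^1(\mathbb F_q)$, hence $q+(q-1)\phi(\lambda^2-uv)$ zeros in $\mathbb F_q^2$. It follows that
$$\frac{\langle h,h\rangle}{q-1}=\sum_u\phi(u^2-1)\sum_v\phi\big((v^2-1)(\lambda^2-uv)\big).$$

The inner sum equals $\sum_w\phi\big((w^2-u^2)(\lambda^2-w)\big)$. For $u\ne0$ this is the substitution $w=uv$, and for $u=0$ both sums are $-1$. Now put $x=u^2$ and apply (1):
$$\begin{aligned}\frac{\langle h,h\rangle}{q-1}&=\sum_{x,w}\big(1+\phi(x)\big)\,\phi\big((x-1)(w^2-x)(\lambda^2-w)\big)\\&=K+\sum_w\phi(w-\lambda^2)\big(q[w^2=1]-1\big)=K+qR.\end{aligned}\tag{6}$$

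Substituting (5) and (6) into (4) proves Theorem 2. ∎

## 4. Proof of Theorem 1

Now let $q\equiv1\pmod 4$, so that $\phi(-1)=1$, and put $z=\lambda^{-4}$. Note that $\eta^2=\phi$. The substitution $x=1/a$ in the definition of the binomial coefficient gives, for all characters $A,B,\chi$,
$$q\binom{A\chi}{B\chi}=\sum_a(\overline AB)(a)\,\overline B(1-a)\,\overline\chi(1-a).\tag{7}$$

### The ${}_3F_2$ term

By (7) and orthogonality in $\chi$,
$$q^2\,{}_3F_2(\eta,\phi,\bar\eta;\epsilon,\epsilon\mid z)=\sum_{b\ne1}\phi(b)\,C\Big(\frac z{1-b}\Big),\qquad C(r)=\sum_{(1-a)(1-c)=r}\bar\eta(a)\eta(c).$$
Exchanging $a$ and $c$ multiplies the summand of $C(r)$ by $\phi(ac)$, so the terms with $ac$ a nonsquare cancel. In each remaining nonzero term, $ac=m^2$ for exactly two values of $m$. For either value,
$$\bar\eta(a)\eta(c)=\eta(m^2/a^2)=\phi(m)\phi(a),\qquad a+c=1+m^2-r.$$
Hence (3) gives
$$C(r)=\frac12\sum_m\phi(m)\Big(\phi\big((1+m)^2-r\big)+\phi\big((1-m)^2-r\big)\Big)=\sum_w\phi\big((1-w)(w^2-r)\big),$$
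where $w=1+m$ in the first half and $w=1-m$ in the second. Put $b=1-1/x$, and then replace $w$ by $w/\lambda^2$. This yields
$$q^2\,{}_3F_2(\eta,\phi,\bar\eta;\epsilon,\epsilon\mid z)=\sum_{x,w}\phi\big(x(x-1)(1-w)(w^2-zx)\big)=K.\tag{8}$$

### The ${}_2F_1$ term

Let $J=\sum_x\phi(x)\eta(1-x)$. By (7) with $\chi=\epsilon$, we have $q\binom{\bar\eta}\eta=\overline J$. Also, for every $d$,
$$\sum_x\phi(x)\eta(d^2-x)=\phi(d)J.$$
For $d\neq0$ this is the substitution $x\mapsto d^2x$, and for $d=0$ both sides vanish.

Put $m=\lambda^{-2}$. Use (7) with $a$ replaced by $1-a$, then orthogonality, and then (3):
$$\begin{aligned}q\,{}_2F_1(\bar\eta,\eta;\phi\mid z)&=\sum_{ac=m^2}\phi(a)\,\eta\big((1-a)(1-c)\big)\\&=\sum_s\big(\phi(s+2m)+\phi(s-2m)\big)\,\eta(1+m^2-s)\\&=\big(\phi(1+m)+\phi(1-m)\big)J=RJ.\end{aligned}$$
The last line uses $x=s\pm2m$ and $d=1\pm m$.

We need the standard fact $|J|^2=q$, and we include its proof. In
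$$|J|^2=\sum_{x,y\ne0,1}\phi\Big(\frac xy\Big)\,\eta\Big(\frac{1-x}{1-y}\Big),$$
the diagonal contributes $q-2$. The map $(x,y)\mapsto(u,v)=\big(\frac xy,\frac{1-x}{1-y}\big)$ sends the other pairs bijectively onto the pairs with $u,v\notin\{0,1\}$ and $u\ne v$. Its inverse is $y=\frac{1-v}{u-v}$, $x=uy$. Each of $\phi$, $\eta$ and $\phi\eta$ sums to $-1$ over $\mathbb F_q\setminus\{0,1\}$, so these pairs contribute $(-1)(-1)-(-1)=2$. Thus $|J|^2=q$, and
$$q^2\binom{\bar\eta}\eta\,{}_2F_1(\bar\eta,\eta;\phi\mid z)=qR.\tag{9}$$

### Conclusion

Choose $i\in\mathbb F_q$ with $i^2=-1$. Since $2i=(1+i)^2$, we have $\phi(\pm2)=\phi(i)=\eta(-1)$. Substituting this, (8) and (9) into Theorem 2 gives the first formula of Theorem 1.

If $\lambda^4=1$, then $\phi(1-\lambda^4)=0$ and $R=\phi(\pm2)=\eta(-1)$. This gives the second formula. ∎

**Remark.** In Step 1 we have $E=\#Y$, so $N=3N_1-2\,\#Y$. This is a counting form of the familiar relation between a variety and its quotients by the subgroups of a Klein four-group (compare [KR]). Here the group consists of the even sign changes of the coordinates, modulo $\pm1$. The relation replaces fourth powers by squares, which is why the count needs only the quadratic character.

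## References

[DK+] C. F. Doran, T. L. Kelly, A. Salerno, S. Sperber, J. Voight and U. Whitcher, *Hypergeometric decomposition of symmetric K3 quartic pencils*, Res. Math. Sci. 7 (2020); arXiv:1810.06254.

[Du] L. Duan, *Galois action on the Néron–Severi group of Dwork surfaces*, arXiv:1809.08693.

[Go] H. Goodson, *Hypergeometric functions and relations to Dwork hypersurfaces*, Int. J. Number Theory 13 (2017), 439–485; arXiv:1510.07661.

[Gr] J. Greene, *Hypergeometric functions over finite fields*, Trans. Amer. Math. Soc. 301 (1987), 77–101.

[KR] E. Kani and M. Rosen, *Idempotent relations and factors of Jacobians*, Math. Ann. 284 (1989), 307–327.

[Ko] N. Koblitz, *The number of points on certain families of hypersurfaces over finite fields*, Compositio Math. 48 (1983), 3–23.

[Mc] D. McCarthy, *The number of $\mathbb F_p$-points on Dwork hypersurfaces and hypergeometric functions*, Res. Math. Sci. 4 (2017); arXiv:1608.05697.

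[Na] A. Nakagawa, *Artin $L$-functions of diagonal hypersurfaces and generalized hypergeometric functions over finite fields*, arXiv:2111.15054.

[Wi] K. S. Williams, *Finite transformation formulae involving the Legendre symbol*, Pacific J. Math. 34 (1970), 559–568.
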